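\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mcf}[1]{\mathcal{#1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CAA}{\mathcal{C}_{\mathrm{AA}}}
\newcommand{\CTA}{\mathcal{C}_{\mathrm{TA}}}
\newcommand{\CML}{C_{\mathrm{ML}}}
\newcommand{\val}{\mathrm{val}}
\newtheorem{theorem}{Theorem}
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}
\title{The average authentication capacity region is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source and a destination who share a secret key communicate over a discrete memoryless channel. An adversary with a noisy view of the transmission may replace what the destination receives. The traditional measure of security is the exponent of the average probability of false authentication, and its trade-off with message rate and key rate has remained open. Graves, Perazzone, Yu, and Blum found a single-letter region after passing to a weaker, ``typical'' measure.

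This paper shows that the traditional problem has no solution of that kind. No algorithm approximates the average authentication capacity region to within any fixed number of bits, and no algorithm produces outer bounds that converge to it. This holds even for degraded channels in which the adversary's link has arbitrarily small capacity. The same channels show that the secrecy capacity of Wyner's wiretap channel is uncomputable when secrecy is measured by maximal leakage. The proof is a reduction from the subgroup tests of Bowen, Chapman, Lubotzky, and Vidick. Its main step is a rigidity theorem, by which any nearly optimal encoder must arrange its private randomness into short repetition codes that overlap in a prescribed pattern.
\end{abstract}

\section{Introduction}

A secret key lets a destination tell a genuine message from a forged one, at a cost in both key and channel capacity. The basic quantitative question of authentication theory is how much of each is needed to reduce the probability of a successful forgery to $2^{-n\alpha}$ in $n$ channel uses.

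Simmons~\cite{Simmons} studied noiseless channels, where each bit of the exponent costs two bits of key (see also Maurer~\cite{Maurer}). Lai, El Gamal, and Poor~\cite{Lai} showed that noise in the adversary's channel can halve this cost when the key is short compared with the blocklength. Gungor and Koksal~\cite{GK}, and then Perazzone et al.~\cite{ISIT,PartI}, let the key grow linearly with $n$. They gave inner bounds on the set of achievable message, authentication, and key rates, which is called the \emph{average authentication capacity region}. No matching converse was found. Graves et al.~\cite{PartII} then changed the metric so as to discard the adversary's unlikely observations, and obtained a single-letter formula for the resulting \emph{typical} region. They conjectured that the average region is strictly smaller in general, and left its characterization open.

We show that the average region has no computable characterization. Given a channel with rational transition probabilities and a key rate, no algorithm finds the best authentication rate to within one bit, or to within any other constant. Consequently every single-letter or finite-letter expression that can be evaluated to a prescribed accuracy is wrong by an unbounded amount on some channels. The conjecture of~\cite{PartII} follows, with an unbounded gap.

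The obstruction is already present in the wiretap channel. When leakage is measured by mutual information, the secrecy capacity is given by the formulas of Wyner~\cite{Wyner} and of Csisz\'ar and K\"orner~\cite{CK}. Authentication depends instead on the adversary's probability of guessing the key, which is governed by maximal leakage~\cite{IWK}. Rate regions for related R\'enyi criteria were derived by Yu and Tan~\cite{YT} and by Kavian et al.~\cite{Kavian}. We prove that the secrecy capacity under maximal leakage is uncomputable, even for degraded channels.

Undecidability is known elsewhere in information theory, for instance for the solvability of network coding problems~\cite{Li}, for channels with memory~\cite{EP}, and for a restricted entanglement-assisted zero-error capacity~\cite{BMZ}. The setting here is classical and memoryless, with a single sender and vanishing error probability.

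Our source of undecidability is the theorem of Bowen, Chapman, Lubotzky, and Vidick~\cite{BCLV,BCV} that refuted the Aldous--Lyons conjecture, which builds on $\mathsf{MIP}^*=\mathsf{RE}$~\cite{MIP}. It concerns permutations of a finite set of unbounded size, and we let the $n$ channel uses play the part of that set. Erasures in the destination's channel reward the source for repeating its private randomness in different channel uses. Rare outputs of the adversary's channel, which the average metric cannot ignore, penalize too much repetition. The two effects balance exactly at repetition codes of lengths two and three, and the way these codes overlap describes the permutations.

Several tools are borrowed. We use Finner's inequality~\cite{Finner}, the duality between such inequalities and subadditivity of entropy~\cite{CC}, universal hashing as in privacy amplification~\cite{BBCM}, and the AND-testing theorem of Filmus et al.~\cite{FLMM}. Differentiating an entropy in the erasure probability, and then treating recoverability as a Boolean function of the erasure pattern, is a method familiar from Kudekar et al.~\cite{RM}.

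Section~\ref{sec:model} gives the model and Section~\ref{sec:background} states the results we rely on. Section~\ref{sec:main} contains the construction and the theorems, and Section~\ref{sec:examples} gives two examples. All proofs are in the appendices.

\subsection{Notation}

Random variables are uppercase, their values are lowercase, and sequences of length $n$ are bold. Alphabets are finite and logarithms have base two. Entropy, mutual information, and expectation are written $\HH$, $\II$, and $\EE$. Arithmetic on sequences is coordinatewise, and $x^+=\max(x,0)$. The \emph{maximal leakage} from $K$ to $Z$ is
\[
\LL(K\to Z)=\log\sum_z\ \max_{k:\,p(k)>0}p(z|k).
\]

\section{Model}\label{sec:model}

We use the discrete memoryless-adversarial interlope channel, DM-AIC$(p_{Y|X},p_{Z|X})$, of~\cite{PartI,PartII}, and keep the names of its parties. Alice has a uniform message $M\in\mcf M$. She shares with Bob an independent uniform key $K\in\mcf K$, and she draws $\mbf X$ from a stochastic encoder $f(\mbf x|m,k)$. The adversary, Gr\'ima, observes the output $\mbf Z$ of the memoryless channel $p_{Z|X}$.

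If Gr\'ima stays passive, Bob observes the output $\mbf Y$ of the memoryless channel $p_{Y|X}$. If he attacks, Bob observes a sequence drawn from a kernel $\psi(\mbf y|\mbf z)$ of Gr\'ima's choice. Bob's decoder $\varphi(\cdot|\mbf y,k)$ returns either a message or the rejection symbol ``!''.

\subsection{Operational Definitions}

The probability of message error and the probability of false authentication are
\[
\varepsilon=1-\EE\,\varphi(M|\mbf Y,K),\qquad
\omega=\max_\psi\ \EE\sum_{\mbf y}\psi(\mbf y|\mbf Z)\,\varphi(\mcf M\setminus\{M\}|\mbf y,K).
\]

\begin{define}
A triple $(r,\alpha,\kappa)$ with $r>0$ belongs to the \emph{average authentication capacity region} $\CAA$ if there are codes of blocklengths $n=1,2,\dots$ with
\[
|\mcf M|\ge2^{n(r-o(1))},\qquad|\mcf K|\le2^{n(\kappa+o(1))},\qquad\omega\le2^{-n(\alpha-o(1))},\qquad\varepsilon\to0 .
\]
We write $\alpha^*(\kappa)$ for the supremum of all $\alpha\ge0$ with $(1,\alpha,\kappa)\in\CAA$, taken to be zero if there are none.
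\end{define}

\begin{define}
The \emph{maximal leakage secrecy capacity} $\CML$ is the supremum of the rates at which Alice, with a stochastic encoder and no key, can send a uniform message $M$ to Bob with vanishing error probability and $\LL(M\to\mbf Z)\to0$.
\end{define}

\section{Background}\label{sec:background}

\subsection{Lai's strategy and the typical region}

In the strategy of Lai et al.~\cite{Lai}, Alice sends the key along with the message, and Bob accepts only if the key he decodes is his own. A forgery then requires a correct guess of the key. Our direct result uses this strategy. Our converse starts from the two classical attacks, impersonation~\cite{Simmons,Maurer} and key guessing, both of which are discussed in~\cite{PartII}.

For comparison, the typical region $\CTA$ is shown in~\cite{PartII} to consist of the triples satisfying
\begin{equation}\label{eq:TA}
r+\alpha\le\II(Y;U,W),\qquad2\alpha-\kappa\le\II(Y;U|W)-\II(Z;U|W),\qquad\alpha\le\kappa
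\end{equation}
for some Markov chain $W-U-X-(Y,Z)$ with explicitly bounded alphabets. It is therefore computable. We use~\eqref{eq:TA} only in Section~\ref{sec:examples}.

\subsection{Subgroup tests}

Let $\mcf S$ be a finite set that generates a free group. A \emph{challenge} is a pair $(\mcf W,\chi)$, where $\mcf W$ is a finite set of words and $\chi$ maps the subsets of $\mcf W$ to $\{0,1\}$. Suppose the free group acts on a finite set. A point $x$ \emph{passes} the challenge if $\chi(\{w\in\mcf W:w\text{ fixes }x\})=1$.

A \emph{subgroup test} is a finite list of challenges with positive rational probabilities. Its \emph{sofic value} is the supremum, over all finite actions, of the probability that a uniform point passes a random challenge. Thus the sofic value is $1$ exactly when there are finite actions in which the fraction of points passing every challenge tends to $1$.

\begin{theorem}[{\cite[Section~7]{BCLV}, together with \cite{BCV}}]\label{thm:bclv}
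There is an algorithm that maps a Turing machine $\mathsf T$ to a subgroup test whose sofic value equals $1$ if $\mathsf T$ halts, and is less than $1$ otherwise.
\end{theorem}

\subsection{AND testing and Finner's inequality}

\begin{theorem}[{\cite[Theorem~1.1]{FLMM}}]\label{thm:and}
For every $\delta>0$ there is an $\epsilon>0$ such that the following holds in every dimension. Let $g$ be a Boolean function on the Boolean cube, and let $z,z'$ be independent and uniform. If $\Pr(g(z\wedge z')\ne g(z)g(z'))\le\epsilon$, then $g$ agrees, on all but a $\delta$ fraction of the cube, with a constant or with the AND of some set of coordinates.
\end{theorem}

\begin{theorem}[{\cite{Finner}}]\label{thm:finner}
Let $e_1,\dots,e_j$ be non-negative functions of a finite family of independent random variables. If each variable enters at most $d$ of the functions, then $\EE\prod_ie_i\le\prod_i(\EE\,e_i^d)^{1/d}$.
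\end{theorem}

\section{Main Contributions}\label{sec:main}

The main result is Theorem~\ref{thm:main}. We reach it by restating Theorem~\ref{thm:bclv} as a combinatorial problem, building a channel from that problem, and proving a direct result and a converse for the channel.

The combinatorial problem is to glue vertices together along edges and triangles. Fix a finite set $\mcf N$ of \emph{names}. A \emph{face} is a set of two or three names. A \emph{type} $\tau$ consists of a name $a$, called its \emph{center}, and a set of faces containing $a$. We require that if $\{a,b,b'\}$ is a face of $\tau$, then so are $\{a,b\}$ and $\{a,b'\}$. We write $\sigma\in\tau$ when $\sigma$ is a face of $\tau$.

\begin{define}\label{def:assembly}
Let $\mcf L$ be a non-empty list of types, and give the \emph{vertices} $1,\dots,n$ types $\tau_1,\dots,\tau_n\in\mcf L$.
\begin{itemize}
\item A \emph{port} is a pair $(i,\sigma)$ with $\sigma\in\tau_i$. Its \emph{role} is $(\sigma,a)$, where $a$ is the center of $\tau_i$.
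\item A \emph{block} is a set of $|\sigma|$ ports whose roles are $(\sigma,a)$, $a\in\sigma$, for one face $\sigma$.
\item An \emph{assembly} is an assignment of types together with a family of disjoint blocks.
\item Ports $(i,\sigma)$ and $(i,\sigma')$ with $\sigma\subsetneq\sigma'$ form a \emph{nested pair}. The pair is \emph{aligned} if both ports lie in blocks of the family, and both vertices of the first block are vertices of the second.
\item A vertex is \emph{complete} if all its ports lie in blocks of the family and all its nested pairs are aligned.
\end{itemize}
The \emph{value} $\val(\mcf L)$ is the supremum, over all assemblies, of the fraction of complete vertices.
\end{define}

\begin{theorem}\label{thm:assembly}
There is an algorithm that maps a Turing machine $\mathsf T$ to a non-empty list $\mcf L$ such that $\val(\mcf L)=1$ if and only if $\mathsf T$ halts.
\end{theorem}
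\noindent The proof is in Appendix~\ref{app:assembly}.

The channel will recognize blocks by their total weight, using the following weights.

\begin{lemma}\label{lem:weights}
From $\mcf L$ one can compute integers $d\ge2$ and $d_{\sigma,a}\ge2$, for every face $\sigma$ occurring in $\mcf L$ and every $a\in\sigma$, with two properties. First, $\sum_{a\in\sigma}d_{\sigma,a}=d$. Second, if some roles, with repetition allowed, have weights $d_1,\dots,d_j$ such that $\sum_i(d_i-1)<d\le\sum_id_i$, then they are the roles of one block.
\end{lemma}
\noindent The proof is in Appendix~\ref{app:aux}.

We now build a channel from $\mcf L$ and an integer $t\ge2$. Put
\[
\ell=2t^7,\qquad\mu=2^{-d},\qquad\gamma=2\mu-4\mu^2 .
\]

\emph{Core symbols and taps.} A core symbol $v\in\mcf V$ consists of a type $\tau\in\mcf L$ and a string $v_\sigma\in\{0,1\}^\ell$ for each $\sigma\in\tau$. Let $a$ be the center of $\tau$. The type has one \emph{common tap}, which shows all of its strings. For each $\sigma\in\tau$ it also has $d_{\sigma,a}-1$ \emph{private taps}, which show only $v_\sigma$. Thus $v_\sigma$ is shown by $d_{\sigma,a}$ taps in all. We write $v_q$ for what tap $q$ shows.

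\emph{The reading.} Let $w_\tau=\sum_{\sigma\in\tau}d_{\sigma,a}/d$, let $N_\tau$ be the number of nested pairs of $\tau$, and put
\begin{equation}\label{eq:beta}
\beta_\tau=\ell\left[(1-\mu)w_\tau+\tfrac12t^{-4}\mu dw_\tau+t^{-5}\gamma N_\tau\right],\qquad\beta_0=\Big\lceil\max_{\tau\in\mcf L}\beta_\tau\Big\rceil .
\end{equation}
The \emph{reading} $R$ of $v$ lists the following, with all random choices independent.
\begin{enumerate}
\item The strings shown by the open taps. Each tap is open with probability $1/2$.
\item The values of the active \emph{single probes}. Each $\sigma\in\tau$ has $d_{\sigma,a}$ of these. Each is active with probability $t^{-4}$, and applies a uniformly random function into $\{0,1\}^{\ell/2}$ to $v_\sigma$.
\item The values of the active \emph{pair probes}. Each nested pair $\sigma\subsetneq\sigma'$ has one. It is active with probability $t^{-5}$, and applies a uniformly random function into $\{0,1\}^\ell$ to $(v_\sigma,v_{\sigma'})$.
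\item $\lceil\beta_0-\beta_\tau\rceil$ fair coin flips, which put all types on an equal footing.
\end{enumerate}
The \emph{state} $\Sigma$ records, for every type in $\mcf L$, which taps are open, which probes are active, and the random functions. It is independent of $v$ and does not include the coin flips.

\emph{Filters.} For each type $\tau$ and each of its taps $q$, choose a function $e_{\tau,q}$ of $v_q$ with values in $\{0,\frac12,1,\frac32,\dots\}$, such that the mean of $e_{\tau,q}^d$ over uniform $v_q$ is at most $1$. These choices define the \emph{filter} $e(v)=\prod_qe_{\tau,q}(v_q)$, where $\tau$ is the type of $v$. The set $\mcf E$ of all filters is finite and contains the constant $1$. Let $e_{\max}$ be the largest value taken by any filter.

Let $Q$ be a power of two that is at least $4t|\mcf E|e_{\max}^2$, at least $2^{\beta_0+4}$, and at least the number of possible readings. Regard $\mcf E$ and the set of readings as subsets of the field $\FF$ with $Q$ elements. Given $v$, let $\Xi\in\FF$ equal the filter $e$ with probability $e(v)/Q$, and spread the remaining probability evenly over $\FF\setminus\mcf E$.

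\emph{The channel.} Alice's input is $X=(V,A,A')\in\mcf V\times\FF\times\FF$. The channel draws $(\Sigma,R)$ and $\Xi$ independently given $V$. It also draws independent uniform $G,G'\in\FF\setminus\{0\}$, and delivers
\begin{equation}\label{eq:channel}
Y=(A,\ \Sigma,\ G',\ A'+G'R,\ G,\ \Xi),\qquad Z=(G,\ A+G\,\Xi).
\end{equation}
All transition probabilities are rational, and $Z$ is a function of $Y$. Finally, put $\kappa_0=2\log Q-\beta_0-4$.

Alice sends information through $A$ and $A'$, and $V$ serves as her private randomness. For a distribution $P$ on $\mcf V^n$, define
\[
\Gamma(P)=\HH(\mbf R|\boldsymbol\Sigma),\qquad\Lambda(P)=\log\max_{e_1,\dots,e_n\in\mcf E}\EE\prod_{i=1}^ne_i(V_i)\ \ge0,\qquad\text{where }\mbf V\sim P .
\]
The quantity $\Gamma(P)$ is the noise that Bob suffers, and repetition within $\mbf V$ lowers it. The quantity $\Lambda(P)$ measures how far the most likely filter sequence rises above uniform probability, and too much repetition raises it. An assembly tells Alice how to keep both small: she places one random string on all the ports of each block.

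\begin{theorem}\label{thm:direct}
If $\val(\mcf L)=1$, then for every $t\ge2$ the channel~\eqref{eq:channel} has $(1,\kappa_0-1,\kappa_0)\in\CAA$ and $\CML\ge\kappa_0$.
\end{theorem}
\noindent The proof is in Appendix~\ref{app:direct}.

A general code may correlate $\mbf V$ with $\mbf A$, $\mbf A'$, and the key in any way. The random multipliers $G$ and $G'$ ensure that this gains only a bounded number of bits per symbol.

\begin{lemma}\label{lem:converse}
Suppose that $\Lambda(P)+\Gamma(P)\ge n\beta$ for every $n$ and every distribution $P$ on $\mcf V^n$. Then every $(r,\alpha,\kappa)\in\CAA$ satisfies $2\alpha-\kappa\le2\log Q+4-\beta$. The same bound holds for $\CML$.
\end{lemma}
\noindent The proof is in Appendix~\ref{app:converse}.

The central step is that no distribution $P$, of any blocklength, can imitate an assembly that does not exist.

\begin{theorem}\label{thm:rigid}
If $\val(\mcf L)<1$, then for all sufficiently large $t$, every $n$, and every distribution $P$ on $\mcf V^n$,
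\[
\Lambda(P)+\Gamma(P)\ge n(\beta_0+4t).
\]
\end{theorem}
\noindent The proof is in Appendix~\ref{app:rigid}.

Together these results give the main theorem.

\begin{theorem}\label{thm:main}
There is an algorithm that, given a Turing machine $\mathsf T$ and an integer $t\ge2$, returns a positive integer $\kappa_0$ and a DM-AIC with rational transition probabilities, with the following properties.
\begin{enumerate}
\item $Z$ is a function of $Y$, and the capacity of $p_{Z|X}$ is at most $1/t$.
\item If $\mathsf T$ halts, then for every $t$ we have $(1,\kappa_0-1,\kappa_0)\in\CAA$ and $\CML\ge\kappa_0$.
\item If $\mathsf T$ does not halt, then for all sufficiently large $t$ every $(r,\alpha,\kappa)\in\CAA$ satisfies $2\alpha-\kappa\le\kappa_0-3t$, and $\CML\le\kappa_0-3t$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:main}
Fix any $c>0$. No algorithm, given a degraded DM-AIC with rational transition probabilities and an integer $\kappa$, computes $\alpha^*(\kappa)$ to within $c$. No algorithm even prints a sequence of upper bounds on $\alpha^*(\kappa)$ whose infimum is within $c$ of it. Both statements also hold for $\CML$.
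\end{cor}
\noindent The proofs are in Appendix~\ref{app:main}.

The corollary excludes every formula that optimizes information measures over a computably bounded number of letters, with auxiliary alphabets of computably bounded size. It also excludes a computable rate of convergence for any multi-letter formula of this kind. It does not exclude formulas with limits or unbounded alphabets. Our alphabets grow with $\mathsf T$ and $t$, so exact results for particular families of channels remain possible.

\begin{remark}
Reference~\cite{PartI} also considers $j$ rounds protected by a single key of $nj\kappa$ bits, with reliability and security required in every round. That region is uncomputable for each fixed $j$. If $\mathsf T$ halts and $t\ge j$, then reusing the code of Theorem~\ref{thm:direct} achieves $(1,\kappa_0-1,\kappa_0/j)$, as noted in Appendix~\ref{app:direct}. If $\mathsf T$ does not halt, then Theorem~\ref{thm:main} applied to the first round gives $2\alpha-j\kappa\le\kappa_0-3t$ for all large $t$.
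\end{remark}

\section{Examples}\label{sec:examples}

First take the names $1,2,3$ and three types, one centered at each name. Let each type contain the face $\{1,2,3\}$ and the two smaller faces that contain its center. One vertex of each type gives an assembly in which every vertex is complete, so the value is $1$. The code of Theorem~\ref{thm:direct} then works on groups of three channel uses. For each group Alice draws four random strings. She repeats one of them in all three uses, and each of the others in one pair of uses.

Next take a single type with center $1$ and the single face $\{1,2\}$. No type has center $2$, so there are no blocks and the value is $0$. By Lemma~\ref{lem:converse} and Theorem~\ref{thm:rigid}, $\alpha^*(\kappa_0)\le\kappa_0-3t/2$ for all large $t$.

The typical metric does not distinguish the two examples at this key rate. Hold $V$ fixed and take $A,A'$ independent and uniform. Then $\II(X;Y)\ge2\log Q-\beta_0=\kappa_0+4$ and $\II(X;Z)=0$, so~\eqref{eq:TA} gives $(1,\kappa_0,\kappa_0)\in\CTA$ for every list. The second example therefore confirms the conjecture of~\cite{PartII}, with a gap of at least $3t/2$ bits per symbol. This conclusion does not use Theorem~\ref{thm:bclv}.

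\appendices

\section{Proof of Theorem~\ref{thm:assembly}}\label{app:assembly}

Take the test of Theorem~\ref{thm:bclv}. Let $\mcf S^\pm$ consist of the generators and their inverses, and write all actions on the right. Let $\rho\ge2$ bound the lengths of the words in the challenges, and let $c$ be the number of reduced words of length at most $2\rho$.

A name is a map $a:\{1\}\cup\mcf S^\pm\to\{1,\dots,c\}$, and $a(1)$ is its \emph{color}. The \emph{star} of a type consists of its center and all members of its faces. Suppose the names in the star have distinct colors. For $b$ in the star and $s\in\mcf S^\pm$, let $b\cdot s$ be the member of the star with color $b(s)$, if there is one. Extend this to strings of letters from left to right.

Let $\mcf L$ consist of the types that satisfy the following conditions, where $a$ is the center.
\begin{enumerate}
\item The names in the star have distinct colors, $a\cdot w$ is defined for every string $w$ of length at most $\rho$, and $a\cdot ss^{-1}=a$ for all $s\in\mcf S^\pm$.
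\item For $|w|<\rho$ and $s\in\mcf S^\pm$, the set $\{a,\ a\cdot w,\ a\cdot ws\}$ is either $\{a\}$ or a face of the type.
\item $\chi(\{w\in\mcf W:a\cdot w=a\})=1$ for every challenge $(\mcf W,\chi)$.
\end{enumerate}
This list is computable. We show that $\val(\mcf L)=1$ exactly when the sofic value is $1$. If $\mcf L$ is empty, the first subsection shows that the sofic value is less than $1$, and we output instead the list of value $0$ from Section~\ref{sec:examples}.

\subsection{From actions to assemblies}

Take a finite action in which all but a fraction $\epsilon<1$ of the points are \emph{good}, meaning that they pass every challenge. Measure distance in the graph that joins $x$ to $xs$. Color the points greedily with $c$ colors so that distinct points within distance $2\rho$ get different colors. The name of $x$ maps $1$ to the color of $x$, and $s$ to the color of $xs$.

A \emph{cell} is a set of two or three points at pairwise distance at most $\rho$. Give $x$ the type whose center $a$ is the name of $x$, and whose faces are the name sets of the cells containing $x$. Its star consists of the names of the points within distance $\rho$ of $x$, and these have distinct colors. By induction, $a\cdot w$ is the name of $xw$ for $|w|\le\rho$. Hence the type lies in $\mcf L$ whenever $x$ is good.

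Each cell gives a block. These blocks are disjoint, because a cell is determined by its name set and any one of its points. Give the points that are not good arbitrary types from $\mcf L$, and keep only the blocks all of whose points are good. A point is complete if all points within distance $\rho$ of it are good. So at least a fraction $1-c\epsilon$ of the vertices are complete.

\subsection{From assemblies to actions}

Take an assembly and a complete vertex $x$ with center $a$. Put $x_a=x$. For any other $b$ in its star, let $x_b$ be the other vertex in the block of $(x,\{a,b\})$. This vertex has center $b$. Define $x*s=x_{a\cdot s}$.

\emph{Claim.} Suppose $x$ and $y=x_b$ are complete. Let $b'=b\cdot s$ in the type of $x$, and suppose $\{a,b,b'\}$ is $\{a\}$ or a face of that type. Then $y*s=x_{b'}$.

Since $b'$ has color $b(s)$ and $y$ has center $b$, it suffices to show that $b'$ is in the star of $y$ and that $y_{b'}=x_{b'}$. This is immediate if two of $a,b,b'$ coincide. Otherwise, alignment at $x$ shows that the block of $(x,\{a,b,b'\})$ has vertices $x,y,x_{b'}$. Alignment at $y$ then gives $y_{b'}=x_{b'}$, which proves the claim.

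By the claim and conditions 1 and 2, $(x*s)*s^{-1}=x$ whenever $x$ and $x*s$ are complete. For each $s\in\mcf S$ the map $x\mapsto x*s$ is therefore injective on the set of such $x$, and we extend it to a permutation of the vertices. In the resulting action, $xs=x*s$ for all $s\in\mcf S^\pm$ whenever $x$ and $x*s$ are complete.

Suppose now that $x$ and all the vertices $x_b$ are complete. The claim gives, by induction, $xw=x_{a\cdot w}$ for $|w|\le\rho$. So $w$ fixes $x$ exactly when $a\cdot w=a$, and $x$ passes every challenge by condition 3. Since blocks are disjoint, each incomplete vertex violates our supposition for at most $|\mcf N|$ vertices $x$. Hence $\val(\mcf L)=1$ implies that the sofic value is $1$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:weights} and two auxiliary facts}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:weights}}

Consider the affine space of real vectors $(w_{\sigma,a})$ with $\sum_{a\in\sigma}w_{\sigma,a}=1$ for every $\sigma$. A sum of coordinates, with repetition allowed, is identically $1$ on this space only if its terms are the roles of one block. So we can find by search a rational point with all coordinates above $1/4$, at which no other sum of at most three coordinates equals $1$.

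Choose $d$ so that $d$ and all the numbers $d_{\sigma,a}=dw_{\sigma,a}$ are positive multiples of $3$, and $d_{\sigma,a}-1>d/4$. If $\sum_{i\le j}(d_i-1)<d\le\sum_{i\le j}d_i$, then $j\le3$ and $d\le\sum_id_i<d+3$. Hence $\sum_id_i=d$, and the roles are those of one block. \hfill$\blacksquare$

\subsection{Hashing}

\begin{lemma}\label{lem:hash}
(i) Let $J$ be a uniformly random function into $\{0,1\}^j$, independent of $(C,U)$. Then
\[
\HH(J(C)|J,U)\ge\EE\min\{-\log p(C|U),\,j\}-1 .
\]
(ii) Let $\mbf G$ be uniform on $(\FF\setminus\{0\})^n$ and independent of $(\mbf A,\mbf B,U)$, where $\mbf A,\mbf B\in\FF^n$. Then
\[
\HH(\mbf A+\mbf G\mbf B|\mbf G,U)\ge\max\{\HH(\mbf A|U),\HH(\mbf B|U)\}-n\log3 .
\]
\end{lemma}
\begin{IEEEproof}
Let $J$ be any random function, independent of $(C,U)$, under which two distinct arguments collide with probability at most $\delta$. For fixed $c$ and $u$, the average over $J$ of $\Pr(J(C)=J(c)\mid J,U=u)$ is at most $p(c|u)+\delta$. Jensen's inequality gives
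\[
\HH(J(C)|J,U)\ge-\EE\log\big(p(C|U)+\delta\big).
\]
Taking $\delta=2^{-j}$ proves (i).

For (ii) with $n=1$, take $C=(A,B)$ and $\delta=2/Q$. Since $p(C|U)\le p(A|U)$, the right side is at least
\[
\HH(A|U)-\EE\log\Big(1+\frac{2}{Q\,p(A|U)}\Big)\ge\HH(A|U)-\log3 .
\]
For general $n$, replace $A_i$ by $A_i+G_iB_i$ one coordinate at a time. At each step apply the case $n=1$, conditioning also on the current values of the other coordinates and on the other multipliers. The joint entropy falls by at most $\log3$ per step. The same argument applies to $\mbf B$.
\end{IEEEproof}

\subsection{The law of $\Xi$}

For $\xi\notin\mcf E$,
\begin{equation}\label{eq:filler}
p(\xi|v)\le\frac1{Q-|\mcf E|}\le\frac{2^{1/(2t)}}Q .
\end{equation}
Since $\log x\le x$, the relative entropy of $p(\cdot|v)$ from the uniform law is at most $|\mcf E|e_{\max}^2/Q+1/(2t)\le1/t$. The relative entropy of $p_{Z|X}(\cdot|x)$ from the uniform law has the same value. Hence the channels from $V$ to $\Xi$ and from $X$ to $Z$ both have capacity at most $1/t$.

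\section{Proof of Theorem~\ref{thm:direct}}\label{app:direct}

\subsection{The private randomness}

Take an assembly on $n_0$ vertices. Let $P^*$ be the law on $\mcf V^{n_0}$ that uses its types, puts one uniform string on all ports of each block, and puts a separate uniform string on each remaining port. These strings are independent. Each is shown by at most $d$ taps, and each tap shows a uniform value. Theorem~\ref{thm:finner} therefore gives $\Lambda(P^*)=0$.

We bound $\Gamma(P^*)$ by the chain rule. There are at most $\sum_iw_{\tau_i}$ blocks. The string of a block is shown by exactly $d$ taps, so it is hidden with probability $\mu$. Now consider a complete vertex. A single probe adds at most $\ell/2$ bits, and only when it is active and its string is hidden. A pair probe adds at most $\ell$ bits, and only when it is active and at least one of its two strings is hidden. The two blocks of an aligned pair share exactly two taps, namely two common taps. So at least one of the strings is hidden with probability $2\mu-2^{-(2d-2)}=\gamma$.

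These contributions are the three terms of~\eqref{eq:beta}. The remaining ports and probes belong to incomplete vertices, each of which contributes a bounded amount. Since $\val(\mcf L)=1$, we may choose the assembly so that, with the coin flips included,
\[
\Gamma(P^*)\le n_0(\beta_0+2).
\]

Group the channel uses into groups of $n_0$, and let Alice draw $\mbf V$ afresh from $P^*$ in each group. Leftover uses carry a fixed input and play no part, so we assume that $n_0$ divides $n$. This creates a memoryless channel with input $u=(\mbf a,\mbf a')$. Under the uniform input, its mutual information to Bob is at least
\[
2n_0\log Q-\Gamma(P^*)\ge n_0(\kappa_0+2).
\]
By $\Lambda(P^*)=0$ and~\eqref{eq:filler}, every value of $\boldsymbol\Xi$ in a group has probability at most $(2^{1/(2t)}/Q)^{n_0}$. Let $\pi$ be the uniform law on Gr\'ima's output sequences. Over the whole blocklength we then have
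\begin{equation}\label{eq:flat}
p(\mbf z|u)\le2^{n/(2t)}\pi(\mbf z)\qquad\text{for all }u\text{ and }\mbf z .
\end{equation}

\subsection{Authentication}

Use Lai's strategy with a reliable code of rate $\kappa_0+1$, which carries a message of rate $1$ and a key of rate $\kappa_0$. Every $\mbf y$ is accepted under at most one key. By~\eqref{eq:flat},
\[
\omega\le2^{-n\kappa_0}\sum_{\mbf z}\max_kp(\mbf z|k)\le2^{-n(\kappa_0-1/(2t))}.
\]
Hence $(1,\kappa_0-1,\kappa_0)\in\CAA$. If the key is reused for $j\le t$ rounds, the factor $2^{n/(2t)}$ becomes $2^{nj/(2t)}\le2^n$, so the authentication rate $\kappa_0-1$ is still achieved.

\subsection{Secrecy}

This is the usual random binning argument (compare~\cite{YT}). Draw $2^{n(\kappa_0+1)}$ independent uniform codewords and give $2^n$ of them to each of $2^{n\kappa_0}$ messages. Alice sends one of the codewords of her message at random. The expected error probability vanishes.

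A uniform $\mbf A$ makes $\mbf Z$ uniform. So for fixed $m$ and $\mbf z$, the ratio $p(\mbf z|m)/\pi(\mbf z)$ is an average of $2^n$ independent variables of mean $1$. By~\eqref{eq:flat} they lie in $[0,2^{n/4}]$. By the Chernoff bound, the ratio exceeds $1+1/n$ with probability at most $\exp(-2^{3n/4}/(3n^2))$. There are only exponentially many pairs $(m,\mbf z)$. Hence some sequence of codes is reliable and has $\LL(M\to\mbf Z)\le\log(1+1/n)$ for all large $n$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:converse}}\label{app:converse}

\subsection{An inequality for arbitrary encoders}

We show that for any finite random variable $K$ and any stochastic map from $K$ to $\mbf X$,
\begin{equation}\label{eq:IL}
\II(K;\mbf Y)-\LL(K\to\mbf Z)\le n(2\log Q+4-\beta).
\end{equation}
Let $P_{k,\mbf a}$ be the law of $\mbf V$ given $K=k$ and $\mbf A=\mbf a$.

Consider Bob first. The variables $\boldsymbol\Sigma,\mbf G,\mbf G'$ are independent of $(K,\mbf X)$. Given $\mbf V$, the sequence $\boldsymbol\Xi$ is independent of $K$ and of the rest of $\mbf Y$, so it adds at most $\II(\mbf V;\boldsymbol\Xi)\le n/t$ to $\II(K;\mbf Y)$. Using Lemma~\ref{lem:hash}(ii) in the second line,
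\begin{align}
\II(K;\mbf Y)&\le\II(K;\mbf A)+n\log Q-\HH(\mbf A'+\mbf G'\mbf R\,|\,K,\mbf A,\boldsymbol\Sigma,\mbf G')+n/t\notag\\
&\le\II(K;\mbf A)+n\log Q-\EE\,\Gamma(P_{K,\mbf A})+n\log3+n/t.\label{eq:bob}
\end{align}

Now consider Gr\'ima. Let $\boldsymbol\xi(k,\mbf a)\in\mcf E^n$ attain the maximum in $\Lambda(P_{k,\mbf a})$. Given $K=k$ and $\mbf A=\mbf a$, the probability that $\boldsymbol\Xi=\boldsymbol\xi(k,\mbf a)$ is $Q^{-n}2^{\Lambda(P_{k,\mbf a})}$. Put $\mbf Z'=(\mbf G,\mbf A+\mbf G\,\boldsymbol\xi(K,\mbf A))$ and $c(\mbf z)=\max_kp(\mbf z|k)$. Then
\[
c(\mbf Z')\ge p(\mbf G)\,p(\mbf A|K)\,Q^{-n}\,2^{\Lambda(P_{K,\mbf A})}.
\]
Jensen's inequality gives $\log\sum_{\mbf z}c(\mbf z)\ge\HH(\mbf Z')+\EE\log c(\mbf Z')$. By Lemma~\ref{lem:hash}(ii), $\HH(\mbf Z')\ge\HH(\mbf G)+\HH(\mbf A)-n\log3$. Therefore
\begin{equation}\label{eq:grima}
\LL(K\to\mbf Z)\ge\II(K;\mbf A)-n\log Q+\EE\,\Lambda(P_{K,\mbf A})-n\log3 .
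\end{equation}
Subtracting~\eqref{eq:grima} from~\eqref{eq:bob} proves~\eqref{eq:IL}, since $2\log3+1/t<4$. Applying~\eqref{eq:IL} to the message of a wiretap code, together with Fano's inequality, gives the bound on $\CML$.

\subsection{The two attacks}

Take codes achieving $(r,\alpha,\kappa)$, with $n$ so large that $|\mcf M|\ge4$.

Suppose Gr\'ima ignores $\mbf Z$ and sends an independent copy of $\mbf Y$. Let $\theta$ be the probability that Bob accepts. Bob's output is then independent of $M$, so $\omega\ge\theta(1-1/|\mcf M|)\ge\theta/2$. Bob accepts the true $\mbf Y$ with probability at least $1-\varepsilon$. Data processing gives $\II(K;\mbf Y)\ge(1-\varepsilon)\log(1/\theta)-1$, and so $\II(K;\mbf Y)\ge n\alpha-o(n)$.

Let $\mcf K_0$ be the set of keys whose conditional error probability is at most $1/4$. It has probability at least $1-4\varepsilon$. Let $K_0$ be uniform on $\mcf K_0$, and let $\mbf Y_0,\mbf Z_0$ be the outputs when $K_0$ is used as the key. Conditioning on whether $K\in\mcf K_0$ shows that
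\begin{equation}\label{eq:imp}
\II(K_0;\mbf Y_0)\ge\II(K;\mbf Y)-1-4\varepsilon n\log|\mcf Y|\ge n\alpha-o(n).
\end{equation}

For each $k\in\mcf K_0$ there are two messages with error probability at most $1/2$. For each of them, some $\mbf y$ is decoded to it under $k$ with probability at least $1/2$. Let Gr\'ima guess the $k\in\mcf K_0$ that maximizes $p(\mbf z|k)$, and send one of these two sequences at random. When his guess is right he succeeds with probability at least $1/4$, whatever $M$ is. Thus $\omega\ge2^{\LL(K_0\to\mbf Z_0)}/(4|\mcf K|)$, which gives
\begin{equation}\label{eq:guess}
n\alpha\le n\kappa-\LL(K_0\to\mbf Z_0)+o(n).
\end{equation}
Adding~\eqref{eq:imp} and~\eqref{eq:guess} and applying~\eqref{eq:IL} to $K_0$ proves the lemma. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:rigid}}\label{app:rigid}

Suppose that for infinitely many $t$ there are $n$ and $P$ with $\Lambda(P)+\Gamma(P)<n(\beta_0+4t)$. We construct assemblies in which the fraction of complete vertices tends to $1$. The $n$ channel uses are the vertices. Constants in $O(\cdot)$ depend only on $\mcf L$ and its weights. By $o(n)$ we mean $n$ times a quantity that tends to zero as $t\to\infty$.

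\subsection{Normalization}

Let $P^{\boldsymbol\tau}$ be $P$ conditioned on the type sequence $\boldsymbol\tau$. Filters are non-negative, so $\Lambda(P)\ge\Lambda(P^{\boldsymbol\tau})+\log P(\boldsymbol\tau)$. Also $\Gamma(P)$ is at least the average of $\Gamma(P^{\boldsymbol\tau})$. At a cost of $n\log|\mcf L|$ in $\Lambda+\Gamma$, we may therefore assume that the types are fixed.

From now on $p$ ranges over ports and $q$ over the taps of all $n$ vertices. Let $V_p$ be the string on port $p$, let $d_p$ be the weight of its role, and let $|q|$ be the number of ports shown by $q$. Put $w_p=d_p/d>1/4$ and $W=\sum_pw_p$, so that $\sum_q|q|=dW$. Let $N$ be the number of nested pairs.

Let $U$ be any finite random variable jointly distributed with $\mbf V$. Fix a value $u$. Let $\theta_q$ be the density of $V_q$ given $U=u$ with respect to the uniform law, and put $e_q=\frac12\lceil\theta_q^{1/d}\rceil$. By convexity, $e_q^d\le(\theta_q+1)/2$, which has mean $1$. So the $e_q$ at each vertex are the factors of a filter. The variational formula for relative entropy shows that the relative entropy of the law of $\mbf V$ given $U=u$ from $P$ is at least
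\[
\sum_q\EE[\log e_q(V_q)\,|\,U=u]-\Lambda(P)\ge\sum_q\left(\frac{\ell|q|-\HH(V_q|U=u)}d-1\right)-\Lambda(P).
\]
Averaging over $u$ gives
\begin{equation}\label{eq:pre}
\frac1d\sum_q\HH(V_q|U)\ge\ell W-\II(U;\mbf V)-\Lambda(P)-O(n).
\end{equation}

Next we remove very unlikely values. Form $\tilde{\mbf V}$ by replacing each $V_p$, independently with probability $1/\ell$, by a fresh uniform string. Then $\HH(V_q|\tilde V_q)\le2|q|$. Given any $U$ jointly distributed with $\tilde{\mbf V}$, form the Markov chain $\mbf V-\tilde{\mbf V}-U$. We have $\II(U;\mbf V)\le\II(U;\tilde{\mbf V})$ and $\HH(\tilde V_q|U)\ge\HH(V_q|U)-2|q|$. So~\eqref{eq:pre} also holds for $\tilde{\mbf V}$, with the same $\Lambda(P)$ and a larger $O(n)$ term. Each reading has $O(\ell)$ bits and is altered with probability $O(1/\ell)$, so $\HH(\mbf R|\boldsymbol\Sigma)$ changes by $O(n)$.

Rename $\tilde{\mbf V}$ as $\mbf V$. We have found a number $\lambda\ge0$, with $\ell\lambda=\Lambda(P)+O(n)$, such that
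\begin{equation}\label{eq:budget}
\ell\lambda+\HH(\mbf R|\boldsymbol\Sigma)\le n\beta_0+O(tn)
\end{equation}
and, for every $U$,
\begin{equation}\label{eq:filter}
\sum_pw_p\HH(V_p|U)\ \ge\ \frac1d\sum_q\HH(V_q|U)\ \ge\ \ell(W-\lambda)-\II(U;\mbf V).
\end{equation}
The first inequality in~\eqref{eq:filter} is subadditivity of entropy.

For a set $S$ of taps and a value $\mbf v$, let $\mbf v_S$ be the strings shown by $S$, and define
\[
\imath_p(S,\mbf v)=-\frac1\ell\log\Pr(V_p=v_p\mid\mbf V_S=\mbf v_S).
\]
This depends on $S$ only through the set of ports that $S$ shows. Because of the resampling, for all $p$, $S$, and $\mbf v$,
\begin{equation}\label{eq:bounded}
0\le\imath_p(S,\mbf v)\le1+(\log\ell)/\ell .
\end{equation}

\subsection{The erasure curve}

Let $S_y$ be the set of open taps when each tap is closed independently with probability $y$, and let $U_y=(S_y,\mbf V_{S_y})$. Put
\[
h(y)=\frac1\ell\II(U_y;\mbf V)=\frac1\ell\HH(\mbf V_{S_y}|S_y),\qquad s(y)=\frac1\ell\sum_q\HH(V_q|U_y).
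\]
The function $s$ is non-decreasing, and $h(1)=0$. Differentiating with respect to each tap's probability separately gives $h'(y)=-s(y)/y$.

By~\eqref{eq:filter}, $s\ge d\,(W-\lambda-h)$. Hence $y^{-d}(W-\lambda-h(y))$ is non-decreasing on $(0,1]$. Comparing with $y=1$,
\begin{equation}\label{eq:ode}
h(y)\ge(W-\lambda)(1-y^d).
\end{equation}

Write $S=S_{1/2}$ and $U=U_{1/2}$. Let $U^+$ consist of $U$ together with the activity indicators, functions, and values of all probes, and let $\Pi=\II(U^+;\mbf V|U)/\ell$. Then
\[
\HH(\mbf R|\boldsymbol\Sigma)=\ell\big(h(\tfrac12)+\Pi\big)+\sum_i\lceil\beta_0-\beta_{\tau_i}\rceil .
\]
So~\eqref{eq:beta} and~\eqref{eq:budget} give
\[
\lambda+h(\tfrac12)+\Pi\le(1-\mu)W+t^{-4}\Psi+O(nt^{-6}),\qquad\text{where }\Psi=\tfrac12\mu dW+t^{-1}\gamma N .
\]
By~\eqref{eq:ode}, $\lambda+h(\frac12)\ge(1-\mu)W+\mu\lambda$. It follows that
\begin{equation}\label{eq:tight}
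\lambda=O(nt^{-4}),\qquad h(\tfrac12)=(1-\mu)W+O(nt^{-4}),\qquad\Pi\le t^{-4}\Psi+O(nt^{-6}).
\end{equation}

Now take $y=\frac12\exp(t^{-2})$. Since $s$ is non-decreasing, $t^{-2}s(\frac12)\le h(\frac12)-h(y)$. With~\eqref{eq:ode} and~\eqref{eq:tight}, this gives $s(\frac12)\le\mu dW+O(nt^{-2})$. On the other hand, \eqref{eq:filter} and~\eqref{eq:tight} give $\sum_q\HH(V_q|U^+)/\ell\ge\mu dW-O(nt^{-4})$. The probes therefore reveal little about individual taps:
\begin{equation}\label{eq:little}
\frac1\ell\sum_q\II(V_q;U^+|U)=O(nt^{-2}).
\end{equation}

\subsection{Each string is either known or fully hidden}

Consider a probe that applies the function $J$ to $C$, where $C$ is one string or a pair of strings at some vertex. Let $q$ be the common tap of that vertex, and let $J'$ be a fresh copy of $J$. When the probe is active, the entropy of its value, given all the rest of $U^+$, is at least
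\[
\HH(J'(C)|J',U^+)\ge\HH(J'(C)|J',U)-\II(V_q;U^+|U).
\]
By the chain rule, $\ell\Pi$ is at least the sum of these quantities, each weighted by the probability that its probe is active. Each vertex has $O(1)$ probes, so by~\eqref{eq:little} the subtracted terms contribute $O(nt^{-6})$ to this bound on $\Pi$.

Abbreviate $\imath_p=\imath_p(S,\mbf V)$ and $\bar\imath_p=\min(\imath_p,1)$. Apply Lemma~\ref{lem:hash}(i), using that a pair of strings is no more probable than either of its members. Compare the result with~\eqref{eq:tight} and multiply by $t^4$:
\begin{equation}\label{eq:probes}
\sum_pd_p\,\EE\min(\imath_p,\tfrac12)+\frac1t\sum_{(p,p')}\EE\max(\bar\imath_p,\bar\imath_{p'})\le\tfrac12\mu dW+\frac{\gamma N}t+O(nt^{-2}).
\end{equation}
Here $(p,p')$ ranges over the nested pairs.

Let $g_p(S,\mbf v)$ be $1$ if $\imath_p(S,\mbf v)>1/2$ and $0$ otherwise, and abbreviate $g_p=g_p(S,\mbf V)$. Then
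\[
2\min(\imath_p,\tfrac12)=\bar\imath_p+|\bar\imath_p-g_p| .
\]
By~\eqref{eq:filter}, \eqref{eq:bounded}, and~\eqref{eq:tight}, $\sum_pd_p\EE\bar\imath_p\ge\mu dW-O(nt^{-4})$. Substituting these two facts into~\eqref{eq:probes} yields
\begin{gather}
\sum_p\EE|\imath_p-g_p|=O(n/t),\qquad\sum_pw_p\EE g_p=\mu W+O(n/t),\label{eq:boolean}\\
\sum_{(p,p')}\EE\max(\bar\imath_p,\bar\imath_{p'})\le\gamma N+O(n/t).\label{eq:pairs}
\end{gather}

\subsection{Two independent erasure patterns}

Let $S'$ be an independent copy of $S$, and define $U',\imath_p',g_p'$ from $S'$ and the same $\mbf V$. Let $F=\{p:g_p=0\}$ and $F'=\{p:g'_p=0\}$ be the sets of known ports, and put
\[
D=\big(F,\ F',\ (V_p)_{p\in F\cap F'}\big),\qquad\mu_p(\mbf v)=\EE_S\,g_p(S,\mbf v).
\]
We bound the entropy of $D$ from both sides.

The strings of the ports in $F\cap F'$ are determined by $D$. So~\eqref{eq:filter}, applied to $D$, gives
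\[
\frac1\ell\HH(D)\ge\sum_pw_p\Pr(p\in F\cap F')-\lambda=\sum_pw_p\EE\big(1-\mu_p(\mbf V)\big)^2-\lambda .
\]

For the upper bound, note that $(F,F')$ has entropy $O(n)$. Entropy is at most cross-entropy, and we take the cross-entropy against the product of the conditional laws of the $V_p$ given $U$. By~\eqref{eq:boolean},
\[
\HH(D|U)\le O(n)+\ell\sum_p\EE[\imath_p(1-g_p)]=O(\ell n/t).
\]
The same bound holds for $\HH(D|U')$. Since $S\cup S'$ is distributed as $S_{1/4}$,
\[
\HH(D)\le\II(U;U')+\HH(D|U)+\HH(D|U')=\ell\big(2h(\tfrac12)-h(\tfrac14)\big)+O(\ell n/t).
\]

Combine the two bounds. Expand the square around $\mu$ using~\eqref{eq:boolean}, and substitute $h(\frac12)$ from~\eqref{eq:tight}. The result is
\[
\sum_pw_p\EE\big(\mu_p(\mbf V)-\mu\big)^2+h(\tfrac14)\le(1-\mu^2)W+O(n/t).
\]
But~\eqref{eq:ode} gives $h(\frac14)\ge(1-\mu^2)W-\lambda$. Therefore
\begin{equation}\label{eq:mean}
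\sum_p\EE\big(\mu_p(\mbf V)-\mu\big)^2=O(n/t),\qquad h(\tfrac14)\le(1-\mu^2)W+O(n/t).
\end{equation}

Let $\imath''_p=\imath_p(S\cup S',\mbf V)$. The variable $2^{\ell(\imath_p''-\imath_p)}$ is a likelihood ratio with mean at most $1$. Hence
\[
\EE(\imath''_p-\imath_p)^+\le\frac1\ell\EE\log\big(1+2^{\ell(\imath''_p-\imath_p)}\big)\le\frac1\ell,
\]
and likewise with $\imath_p'$ in place of $\imath_p$. With~\eqref{eq:boolean}, this gives $\sum_p\EE(\imath''_p-g_pg'_p)^+=O(n/t)$.

In the other direction, \eqref{eq:filter} and~\eqref{eq:mean} give $\sum_pw_p\EE\imath_p''\ge\mu^2W-O(n/t)$. Also, by~\eqref{eq:boolean} and~\eqref{eq:mean},
\[
\sum_pw_p\EE g_pg_p'=\sum_pw_p\EE\mu_p(\mbf V)^2=\mu^2W+O(n/t).
\]
So $\sum_p\EE|\imath_p''-g_pg_p'|=O(n/t)$, and thus
\begin{equation}\label{eq:mult}
\sum_p\Pr\big(g_p(S\cup S',\mbf V)\ne g_p(S,\mbf V)\,g_p(S',\mbf V)\big)=O(n/t).
\end{equation}

For a value $\mbf v$, call the port $p$ \emph{regular} if its terms in the first sum of~\eqref{eq:boolean}, in the sum of~\eqref{eq:mean}, and in~\eqref{eq:mult}, conditioned on $\mbf V=\mbf v$, are all at most $t^{-1/2}$. By Markov's inequality, the expected number of irregular ports is $O(nt^{-1/2})$.

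For a regular port, regard $g_p(\cdot,\mbf v)$ as a function of the indicator vector of the closed taps. Taking the union of two open sets corresponds to taking the AND of these vectors. By Theorem~\ref{thm:and}, the function is close to a constant or to an AND. Its mean is close to $2^{-d}$, so for large $t$ it is close to an AND of exactly $d$ coordinates.

Thus there is a sequence $\delta_t\to0$ such that each regular port has a set $B_p$ of exactly $d$ taps, depending on $\mbf v$, with
\begin{equation}\label{eq:and}
\EE_S\big|\imath_p(S,\mbf v)-1\{S\cap B_p=\emptyset\}\big|\le\delta_t .
\end{equation}

\subsection{Recovering the blocks}

Fix $\mbf v$ and drop it from the notation. If $T$ is a set of at most two taps, then $S\cup T$ is distributed as $S$ conditioned on an event of probability at least $1/4$. So~\eqref{eq:and} holds with $S\cup T$ in place of $S$ and $4\delta_t$ in place of $\delta_t$. Each event used below has probability bounded away from zero. For large $t$, we can therefore choose $S$ in that event so that the few approximations we need all hold to within $0.1$.

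For a regular port $p$, let $[p]$ be the set of ports that have a private tap in $B_p$. Every port has a private tap, since $d_p\ge2$.

\emph{1) We have $p\in[p]$.} Otherwise choose $S$ disjoint from $B_p$ and containing a private tap of $p$. Then $\imath_p(S)=0$, whereas~\eqref{eq:and} gives $\imath_p(S)\ge0.9$.

\emph{2) $B_p$ is the set of all taps that show a port in $[p]$.} Let $q\in B_p$, and let $T$ be a set of taps at the vertex of $q$ that together show every port shown by $q$. Then $T$ meets $B_p$. Otherwise choose $S\supseteq T$ disjoint from $B_p$. We would have $\imath_p(S)=\imath_p(S\cup\{q\})$, although the left side is at least $0.9$ and the right side is at most $0.1$.

Take $q$ private and $T$ any single tap showing the same port. This shows that $B_p$ contains every tap that shows a port in $[p]$. Now take $q$ common and $T$ the set of private taps at its vertex. This shows that every common tap in $B_p$ shows a port in $[p]$. The same is true of private taps by definition.

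\emph{3) $[p]$ is a block.} By 2), the number $d=|B_p|$ equals $\sum_{p'\in[p]}(d_{p'}-1)$ plus the number of vertices met by $[p]$. The latter lies between $1$ and $|[p]|$, so Lemma~\ref{lem:weights} applies.

\emph{4) If $p_1,p_2$ are regular and $[p_1]$ meets $[p_2]$, then $[p_1]=[p_2]$.} For any ports $p,p'$ with private taps $q,q'$, and any $S$, the chain rule for probabilities gives
\begin{equation}\label{eq:chain}
\imath_p(S)+\imath_{p'}(S\cup\{q\})=\imath_{p'}(S)+\imath_p(S\cup\{q'\}).
\end{equation}
In particular, $\imath_p(S)\le\imath_{p'}(S)+\imath_p(S\cup\{q'\})$.

Let $p'\in[p_1]\cap[p_2]$; this port need not be regular. Let $q'$ and $q_1$ be private taps of $p'$ and $p_1$. By 2), $q'\in B_{p_1}\cap B_{p_2}$. Suppose $q_1\notin B_{p_2}$, and choose $S$ disjoint from $B_{p_1}\cup B_{p_2}$. Using~\eqref{eq:chain} twice, and~\eqref{eq:bounded} to bound $\imath_{p'}(S)$,
\begin{align*}
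0.9\le\imath_{p_2}(S\cup\{q_1\})&\le\imath_{p'}(S\cup\{q_1\})+\imath_{p_2}(S\cup\{q_1,q'\})\\
&=\imath_{p'}(S)+\imath_{p_1}(S\cup\{q'\})-\imath_{p_1}(S)+\imath_{p_2}(S\cup\{q_1,q'\})\\
&\le1.1+0.1-0.9+0.1 .
\end{align*}
This is false, so $q_1\in B_{p_2}$.

If $B_{p_1}\not\subseteq B_{p_2}$, choose $S$ that meets $B_{p_1}$ and avoids $B_{p_2}$. Then
\[
0.9\le\imath_{p_2}(S)\le\imath_{p_1}(S)+\imath_{p_2}(S\cup\{q_1\})\le0.2,
\]
which is again false. So $B_{p_1}\subseteq B_{p_2}$. These sets have the same size, so they are equal, and hence $[p_1]=[p_2]$.

By 1), 3), and 4), the sets $[p]$ form a family of disjoint blocks that covers all regular ports. Thus each $\mbf v$ defines an assembly.

\subsection{Alignment}

Let $(p,p')$ be a nested pair of regular ports. The blocks $[p]$ and $[p']$ belong to different faces, so they share no port. By 2), $B_p\cap B_{p'}$ consists of the common taps of the vertices that the two blocks share. There are two such vertices if the pair is aligned, and one otherwise. By~\eqref{eq:and}, given $\mbf V=\mbf v$,
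\[
\EE_S\max(\bar\imath_p,\bar\imath_{p'})\ge2\mu-2^{-|B_p\cup B_{p'}|}-2\delta_t=
\begin{cases}\gamma-2\delta_t&\text{if the pair is aligned,}\\ \gamma+2\mu^2-2\delta_t&\text{otherwise.}\end{cases}
\]
The expected number of nested pairs that contain an irregular port is $o(n)$, and such pairs contribute non-negative terms to~\eqref{eq:pairs}. Comparing with~\eqref{eq:pairs}, the expected number of nested pairs that are not aligned is $o(n)$.

The expected number of incomplete vertices is therefore $o(n)$, and some $\mbf v$ does at least as well as this expectation. Hence $\val(\mcf L)=1$, contrary to hypothesis. \hfill$\blacksquare$

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{app:main}

Given $\mathsf T$ and $t$, compute $\mcf L$ by Theorem~\ref{thm:assembly}, and output $\kappa_0$ and the channel~\eqref{eq:channel}. Property 1 follows from~\eqref{eq:channel} and Appendix~\ref{app:aux}. Property 2 is Theorem~\ref{thm:direct}.

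If $\mathsf T$ does not halt, then for all large $t$ Theorem~\ref{thm:rigid} allows us to take $\beta=\beta_0+4t$ in Lemma~\ref{lem:converse}. The resulting bound is $\kappa_0+8-4t$, which is at most $\kappa_0-3t$ once $t\ge8$. This is property 3.

For the corollary, suppose an algorithm prints upper bounds on $\alpha^*$ whose infimum is within $c$ of it. Given $\mathsf T$, run this algorithm in parallel on the instances for $t=2,3,\dots$, each with its own $\kappa_0$. Stop as soon as some instance prints a number below its $\kappa_0-1$.

If $\mathsf T$ halts, this never happens, by property 2. If $\mathsf T$ does not halt, then property 3 gives $\alpha^*(\kappa_0)\le\kappa_0-3t/2$ for all large $t$, so it does happen. The non-halting machines would then be recursively enumerable, which is impossible.

An algorithm that approximates $\alpha^*$ to within $c$ would give, after adding $c$ to its output, an upper bound within $2c$. So it does not exist either. The argument for $\CML$ is the same. \hfill$\blacksquare$

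\end{document}
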